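\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectra of indefinite pencils and analyticity of their coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the indefinite self-adjoint pencil $-h^2d^2/dx^2-p-\lam w$ on a bounded interval. The coefficients are bounded and measurable, and $w$ changes sign once, at a point near which $p$ is positive. We prove that the eigenvalues obey Weyl's law on the real axis, along some sequence $h\to0$, if and only if the coefficients fail to be real-analytic at that point. If $p>0$, analyticity holds if and only if a positive proportion of the eigenvalues stays away from the real axis for asymptotically almost all $h$. Analyticity is also equivalent to exponential growth of the resolvent. An example shows that the passage to a sequence cannot be avoided.
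\end{abstract}

\section{Introduction}

A Sturm--Liouville problem whose weight changes sign may have non-real eigenvalues, as Haupt and Richardson \cite{Ri} observed over a century ago. The asymptotics of the real eigenvalues are classical \cite{AM}. For the non-real ones there are a priori bounds \cite{BCPQ} and detailed results in solvable models \cite{LS}, but their distribution is poorly understood when they are numerous.

Davies and Levitin \cite{DL} took up this question for a pencil $H-\lam D$ of large matrices, with $H$ tridiagonal and Toeplitz, and $D$ a signature matrix with one change of sign. They proved that the non-real eigenvalues converge to the real axis, and found curves that bound them after rescaling. They raised the problem of extending this to slowly varying coefficients. They also asked whether the phenomena survive for differential operators, and for an explanation if they do not.

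We determine when the convergence to the real axis survives for the differential pencil
\[
\cA_h(\lam)=-h^2\frac{d^2}{dx^2}-p(x)-\lam w(x),\qquad h\to0 .
\]
The pencil of \cite{DL} is the discrete counterpart of the case in which $p$ is constant and $w=\operatorname{sgn}x$. Our main result, Theorem~\ref{th:main}, says that the outcome is decided by one local property: whether $p$ and $w$ are real-analytic at the point where $w$ changes sign. No regularity is assumed in advance. Theorem~\ref{th:pw} gives more information for piecewise smooth coefficients, and Theorem~\ref{th:osc} shows that the form of the main result is optimal.

Analyticity has a familiar role in non-self-adjoint spectral theory. Davies \cite{Da} constructed semiclassical quasimodes, and Dencker, Sj\"ostrand and Zworski \cite{DSZ} made them exponentially accurate for analytic coefficients. Weyl's law often fails for analytic operators, and is restored by small random perturbations \cite{Ha,Sj2}. The effects of particular singularities are studied in \cite{Re,Tr}. All these results pass from the coefficients to the spectrum. Our main contribution is the converse, which deduces analyticity from the failure of Weyl's law. The closest precedent that we know is Widom's conjecture \cite{Wi}, that the eigenvalues of large Toeplitz matrices are distributed like the values of the symbol unless the symbol continues analytically to an annulus.

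The proof borrows several ideas. Lemma~\ref{lem:lower} uses an identity from Kotani's theory \cite{Ko}. The subharmonicity argument in Section~\ref{sec:conv} is modelled on the proof of Kashiwara's watermelon theorem in \cite{Sj1}. The reconstruction of the coefficients uses a variant of Simon's $A$-equation \cite{Si}, and is a local relative of the analyticity of reflectionless potentials \cite{Ma}.

We do not treat the matrix problem, and we do not compute the limiting distribution in the analytic case. The converse is proved for one change of sign only.

\section{The class of pencils and some general identities}

Let $I=(a,b)$ with $a<0<b$. Let $p,w\in L^\infty(I)$ be real, with $w\ne0$ almost everywhere. We consider $\cA_h(\lam)$ in $L^2(I)$ with Dirichlet conditions, and write
\[
k=1/h,\qquad Q=p+\lam w .
\]
Our usual hypothesis is
\begin{equation}\tag{T}
xw(x)>0\ \text{ a.e.\ on } I,\qquad p\ge p_0>0\ \text{ a.e.\ near }0 .
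\end{equation}

Let $\sigma_k=k^{-1}\sum_j\delta_{\lam_j}$, where the $\lam_j$ are the eigenvalues of the pencil, repeated according to algebraic multiplicity. The \emph{Weyl measure} is the measure on $\R$ given by
\[
\sigma_W((s,t))=\frac1{2\pi}\operatorname{area}\left\{(x,\xi)\in I\times\R:\ s<\frac{\xi^2-p(x)}{w(x)}<t\right\}.
\]
We say that \emph{Weyl's law holds} along a sequence $h\to0$ if $\sigma_k\to\sigma_W$ vaguely on $\C$. In that case only $o(1/h)$ eigenvalues lie in any of the sets
\[
\Omega_\eps=\{\lam\in\C:\ |\Im\lam|>\eps,\ |\lam|<1/\eps\}.
\]
We fix the disc $K=\{\lam:|\lam-\ir|\le1/2\}$. A set $E\subset(0,\infty)$ has \emph{density one} if $|E\cap(0,L)|/L\to1$ as $L\to\infty$.

\begin{theorem}\label{th:main}
Assume {\rm(T)}. The following are equivalent.
\begin{enumerate}
\item[(a)] Near $0$, both $p$ and $w$ agree a.e.\ with real-analytic functions.
\item[(b)] There is no sequence $h\to0$ along which Weyl's law holds.
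\item[(c)] For some $c>0$, $\|\cA_h(\lam)^{-1}\|\ge\er^{c/h}$ for all $\lam\in K$ and all small $h$.
\end{enumerate}
If $p>0$ a.e.\ on $I$, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] There are $\eps>0$ and a set $E$ of density one such that $\cA_h$ has at least $\eps/h$ eigenvalues in $\Omega_\eps$ whenever $1/h\in E$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:conv}. We write the equation $\cA_h(\lam)u=0$ as a system for $y=(u,v)$:
\begin{equation}\label{eq:sys}
u'=kv,\qquad v'=-kQu .
\end{equation}
The Wronskian $[y_1,y_2]=u_1v_2-v_1u_2$ of two solutions is constant. The \emph{flux} $F=\Im(\bar uv)$ satisfies, even for complex $k$,
\begin{equation}\label{eq:flux}
F'=-\Im(k)\,|v|^2-\Im(kQ)\,|u|^2 .
\end{equation}
Let $y_\pm=(u_\pm,v_\pm)$ be the solutions with $y_-(a)=y_+(b)=(0,1)$. The eigenvalues, with their multiplicities, are the zeros of the real entire function
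\[
\Delta_k(\lam)=[y_-,y_+]=u_-(b)=-u_+(a).
\]
By \cite{AM}, for fixed real $\lam$ the number of zeros of $u_-$ in $I$ is
\begin{equation}\label{eq:S}
\frac k\pi S(\lam)+o(k),\qquad S(\lam)=\int_I\sqrt{\max(Q,0)}\,dx .
\end{equation}
For fixed $k$ this number is unbounded in $\lam$. It would be constant if $\Delta_k$ vanished identically, so $\Delta_k\not\equiv0$.

For a subinterval $J$ put
\[
V_k=\frac1k\log|\Delta_k|,\qquad \Phi_J(\lam)=\int_J|\Im\sqrt Q|\,dx,
\]
and let $\Phi=\Phi_I$, $\Phi_-=\Phi_{(a,0)}$, $\Phi_+=\Phi_{(0,b)}$. The function $V_k$ is subharmonic with Riesz measure $\sigma_k$. The function $|\Im\sqrt z|$ is subharmonic, with Riesz measure $dt/(2\pi\sqrt t)$ on $(0,\infty)$. Hence $\Phi$ is continuous and subharmonic, with Riesz measure $\sigma_W$.

We shall often use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. A sequence of subharmonic functions $V_n$ on a domain, locally bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $V$. Along such a subsequence $\limsup\sup_XV_n\le\sup_XV$ for every compact set $X$. We call this inequality \emph{Hartogs' lemma}.

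Let $\C_+$ be the upper half-plane, $P_\lam$ its Poisson kernel, and $G(\lam,z)=\log|(\lam-\bar z)/(\lam-z)|$ its Green function.

\begin{lemma}\label{lem:poisson}
Let $V\not\equiv-\infty$ be subharmonic on $\C$, with Riesz measure $\sigma$, and let $V(\lam)\le C(1+|\lam|)^{1/2}$. Then
\[
\int_\R V(t)P_\lam(t)\,dt=V(\lam)+\int_{\C_+}G(\lam,z)\,d\sigma(z),\qquad\lam\in\C_+ .
\]
\end{lemma}

\begin{proof}
We have $\sigma(\{|z|\le R\})=O(R^{1/2})$. Hadamard's representation \cite[Chapter 4]{HK} gives
\[
V(\lam)=C'+\int_{|z|\le1}\log|\lam-z|\,d\sigma(z)+\int_{|z|>1}\log|1-\lam/z|\,d\sigma(z).
\]
The identity holds for each function $\log|\lam-z|$, and the result follows by Fubini's theorem.
\end{proof}

\section{Asymptotic behaviour of the determinant: rough analysis}

In this section we express $V_k-\Phi$ through a bounded analytic function that depends essentially only on the coefficients near $0$. In the first two lemmas $Q$ is a general complex function and $k>0$.

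\begin{lemma}\label{lem:upper}
Let $Q$ range over a compact subset of $L^\infty(I)$. If $J\subset I$ is an interval with endpoints $x_0,x_1$, in either order, then every solution of \eqref{eq:sys} satisfies
\[
\|y(x_1)\|\le\|y(x_0)\|\exp\Big(k\int_J|\Im\sqrt Q|\,dx+o(k)\Big),
\]
uniformly in $Q$ and $J$. Moreover $|u_-(b)|\le\exp\big(2k(b-a)(1+\|Q\|_\infty)^{1/2}\big)$ for all $Q$ and $k$.
\end{lemma}

\begin{proof}
For a constant $\kappa\ne0$ we have
\[
(v\pm\ir\kappa u)'=\pm\ir k\kappa(v\pm\ir\kappa u)-k(Q-\kappa^2)u .
\]
Thus $Z=|v+\ir\kappa u|+|v-\ir\kappa u|$ satisfies
\[
|Z'|\le k\big(|\Im\kappa|+|Q-\kappa^2|/|\kappa|\big)Z .
\]
The choice $\kappa^2=1+\|Q\|_\infty$ proves the last statement.

Given $\eps>0$, choose a step function $\kappa$ with $|\kappa|\ge\eps$ and $\|Q-\kappa^2\|_{L^1}\le C\eps^2$. Finitely many step functions suffice for all $Q$ in the compact set, and their jumps cost a factor independent of $k$. Since $|\Im\kappa|\le|\Im\sqrt Q|+|Q-\kappa^2|^{1/2}$, the error in the exponent is at most $C\eps k+C_\eps$.
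\end{proof}

In particular
\begin{equation}\label{eq:upper}
V_k\le\Phi+o(1)\ \text{ locally uniformly},\qquad V_k(\lam)\le C(1+|\lam|)^{1/2}.
\end{equation}
So every subharmonic limit $V$ of the $V_k$ satisfies $V\le\Phi$.

\begin{lemma}\label{lem:lower}
Let $J=(x_0,x_1)$ and let $Q_k\to Q$ in $L^\infty(J)$, where $\Im Q_k\ge0$ and $\Im Q>0$ a.e. Let $y$ solve \eqref{eq:sys} with coefficient $Q_k$, and suppose that $\|y(x_1)\|=1$ and $F(x_1)\ge0$. Then
\[
F(x_0)\ge\exp\Big(2k\int_J|\Im\sqrt Q|\,dx-o(k)\Big).
\]
The same holds with $x_0,x_1$ interchanged if the signs of $\Im Q_k$ and $\Im Q$ are reversed.
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, $F$ is non-increasing and non-negative on $J$. Let $\kappa=\sqrt Q$ lie in the first quadrant, and let $x\in J$ be a Lebesgue point of $Q$ with $\Im Q(x)>0$. Every limit of the functions $s\mapsto y(x+s/k)/\|y(x)\|$ solves \eqref{eq:sys} with $k=1$ and the constant coefficient $Q(x)$, and has non-negative flux for all $s\ge0$. This excludes the growing exponential $\er^{-\ir\kappa(x)s}$. Hence $v(x)/u(x)\to\ir\kappa(x)$.

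Take such a point $x_2$ close to $x_1$. For large $k$,
\[
F(x_2)\ge c\|y(x_2)\|^2\ge c\,\er^{-Ck(x_1-x_2)},
\]
where $C$ does not depend on $x_2$. Almost everywhere on $(x_0,x_2)$,
\[
0\le-\frac{F'}{kF}=\frac{\Im Q_k}{\Im(v/u)}\longrightarrow\frac{\Im Q}{\Re\kappa}=2\Im\kappa .
\]
Apply Fatou's lemma and let $x_2\to x_1$. The last statement follows by reflection and complex conjugation.
\end{proof}

For a solution with $F(0)\ge0$ put
\[
r=\frac{v(0)-\ir u(0)}{v(0)+\ir u(0)} .
\]
Then $|r|\le1$, and $|v+\ir u|^2=\|y\|^2+2F$ lies between $\|y\|^2$ and $2\|y\|^2$ at $0$. For two such solutions it follows that
\begin{equation}\label{eq:rr}
|r_1-r_2|\le\frac{2\,|[y_1,y_2]|}{\|y_1(0)\|\,\|y_2(0)\|}\le2|r_1-r_2| .
\end{equation}
If (T) holds and $\lam\in\C_+$, then both $y_\pm$ have positive flux at $0$. We define
\[
\beta_k(\lam)=r_+-r_- .
\]
This function is analytic on $\C_+$ and bounded by $2$. Its zeros are the eigenvalues in $\C_+$, with the same multiplicities.

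\begin{lemma}\label{lem:beta}
Assume {\rm(T)}. The following hold locally uniformly in $\lam\in\C_+$.
\begin{enumerate}
\item[(a)] $V_k=\Phi+k^{-1}\log|\beta_k|+o(1)$.
\item[(b)] Fix $\delta\in(0,b)$. If $y_+$ is replaced by any non-zero solution with $F(\delta)\ge0$, then $r_+$ changes by at most $\exp(-2k\Phi_{(0,\delta)}+o(k))$. The same holds for $r_-$, with the condition $F(-\delta)\ge0$ and the interval $(-\delta,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:upper} and \ref{lem:lower}, applied along convergent sequences of $\lam$, give $\|y_\pm(0)\|=\exp(k\Phi_\pm+o(k))$. So (a) follows from \eqref{eq:rr}. For (b), normalise both solutions at $\delta$. Their Wronskian is then at most $1$ in modulus, and Lemma~\ref{lem:lower} bounds the denominator in \eqref{eq:rr} from below.
\end{proof}

\section{The case of analytic coefficients}

\begin{theorem}\label{th:analytic}
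Let $p,w$ be analytic near $0$, with $p(0)>0$ and $xw(x)>0$ for small $x\ne0$. Then statement {\rm(c)} of Theorem~\ref{th:main} holds. In addition:
\begin{enumerate}
\item[(i)] If {\rm(T)} holds, then so does {\rm(b)}.
\item[(ii)] If $p>0$ a.e., then {\rm(d)} holds, whatever the sign of $w$ away from $0$.
\item[(iii)] If $p>0$ a.e., $w/p$ is non-decreasing, and $S$ is not constant on any interval, then {\rm(d)} holds with $E$ a half-line.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first is a form of the quasimode construction of \cite{Da,DSZ}.

\begin{lemma}\label{lem:wkb}
Under the hypotheses of Theorem~\ref{th:analytic}, statement {\rm(c)} holds, and there is $c>0$ such that $V_k\le\Phi-c$ on $K$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\lam\in K$ and $\kappa=\sqrt Q$. The function $z=\int_0^x\kappa$ maps a complex neighbourhood of $0$ conformally onto a disc $|z|<2\eta$, where $\eta$ is independent of $\lam$. The substitution $u=\kappa^{-1/2}\er^{\ir kz}f(z)$ gives $f''+2\ir kf'=q_0f$, where $q_0$ is bounded, analytic and independent of $k$. For $|z|<\eta$ consider
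\[
f(z)=1+\frac1{2\ir k}\int_{\ir\eta}^z\big(1-\er^{2\ir k(\zeta-z)}\big)q_0(\zeta)f(\zeta)\,d\zeta .
\]
On the segment of integration $\Im\zeta\ge\Im z$. Iteration therefore gives an analytic solution with $f=1+O(1/k)$ and $f'=O(1)$.

For small real $x$, $\Im\kappa$ has the sign of $x$, so $\Im z(x)>0$ for $x\ne0$. We obtain $\delta>0$ and a solution $y$ of \eqref{eq:sys} with
\[
u(0)=1,\qquad \|y(x)\|\le C\er^{-k\Im z(x)}\quad(|x|\le\delta).
\]
It is exponentially small for $\delta/2\le|x|\le\delta$, while $\|u\|_{L^2(-\delta/2,\delta/2)}\ge c\,k^{-1/2}$. Multiplying $u$ by a cut-off function proves (c).

Evaluate the Wronskians $[y,y_\pm]$ at $\pm\delta$ and use Lemma~\ref{lem:upper}. This gives
\[
|[y,y_\pm]|\le\exp\big(k\Phi_\pm-2ck+o(k)\big),\qquad 2c=\min_K\min\big(\Phi_{(0,\delta)},\Phi_{(-\delta,0)}\big)>0 .
\]
The bound on $V_k$ follows from $\Delta_k=u_-(0)[y,y_+]-u_+(0)[y,y_-]$ and Lemma~\ref{lem:upper}.
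\end{proof}

\begin{lemma}\label{lem:real}
Suppose that on $(a,0)$ we have $p>0$ and $w/p$ is non-decreasing. Let $\lam_1>0$, and suppose that $S$ is not constant in any neighbourhood of $\lam_1$. Then every sequence $k\to\infty$ has a subsequence along which $V_k$ converges in $L^1_{\rm loc}$, and the limit satisfies $V(\lam_1)\ge\Phi_-(\lam_1)-\Phi_+(\lam_1)$.
\end{lemma}

\begin{proof}
For real $\lam$ near $\lam_1$ there is $x_\lam\in[a,0]$ such that $Q\le0$ on $(a,x_\lam)$ and $Q\ge0$ on $(x_\lam,0)$. On the first interval $v_-\ge1$, $u_-\ge k(x-a)$, and
\[
(u_-v_-)'=k(v_-^2-Qu_-^2)\ge2k\sqrt{-Q}\,u_-v_- .
\]
Integrating from $a+1/k$ gives $\|y_-(x_\lam)\|\ge\exp(k\Phi_--C)$; this is trivial if $x_\lam<a+1/k$. Lemma~\ref{lem:upper} on $(x_\lam,b)$ then yields
\[
\|y_-(b)\|\ge\exp\big(k\Phi_--k\Phi_+-o(k)\big),
\]
uniformly near $\lam_1$.

By \eqref{eq:S}, the Pr\"ufer angle of $y_-$ at $b$ is $kS(\lam)+o(k)$. So for large $k$ any fixed real neighbourhood of $\lam_1$ contains a point at which $v_-(b)=0$. At that point $|\Delta_k|=\|y_-(b)\|$. The result follows from compactness, Hartogs' lemma and the upper semicontinuity of $V$.
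\end{proof}

\begin{lemma}\label{lem:mass}
Let $E\subset(0,\infty)$ be unbounded. Suppose that every sequence $k\to\infty$ in $E$ has a subsequence along which $V_k$ tends to a limit that equals $\Phi$ on $\R$. Suppose also that $V_k\le\Phi-c$ on $K$ for some $c>0$ and all large $k\in E$. Then there is $\eps>0$ such that $\sigma_k(\Omega_\eps)\ge\eps$ for all large $k\in E$.
\end{lemma}

\begin{proof}
Otherwise we find a limit $V$, equal to $\Phi$ on $\R$, whose Riesz measure is carried by $\R$. Lemma~\ref{lem:poisson}, applied to $V$ and to $\Phi$, gives $V=\Phi$ on $\C_+$. This contradicts the bound on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
Let $c$ be as in Lemma~\ref{lem:wkb}.

(i) Suppose that Weyl's law holds along some sequence. Choose $\delta$ so that $p>0$ and $w/p$ is increasing on $(-\delta,0)$. We mark with a tilde the objects associated with the pencil on $(-\delta,b)$. As $\lam\to+\infty$ we have $\Phi_+\to0$, $\tilde\Phi_-\to\infty$ and $\tilde S\to\infty$. Fix $0<\eps<\min(c,1)/2$. We can choose $\lam_1>0$ such that $\Phi_+(\lam_1)<\eps$, $\tilde\Phi_-(\lam_1)>1$, and $\tilde S$ is not constant in any neighbourhood of $\lam_1$.

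By Lemma~\ref{lem:real}, along a subsequence $\tilde V_k\to\tilde V$ in $L^1_{\rm loc}$ and almost everywhere, with $\tilde V(\lam_1)>\tilde\Phi(\lam_1)-2\eps$. By the sub-mean inequality and the symmetry $\lam\to\bar\lam$, we have $\tilde V>\tilde\Phi-2\eps$ on a subset of $\C_+$ of positive measure, arbitrarily close to $\lam_1$. At almost every point of this set, Lemma~\ref{lem:beta} gives
\[
|\tilde\beta_k|\ge\er^{-2\eps k},\qquad|\beta_k-\tilde\beta_k|\le\er^{-k}
\]
for large $k$. Hence $\liminf(V_k-\Phi)\ge-2\eps$ there.

A further subsequence of $V_k$ therefore converges to some $V$ with $V\ge\Phi-2\eps$ on a set of positive measure. By Weyl's law $V-\Phi$ is harmonic on $\C$. It is non-positive, and so constant. Lemma~\ref{lem:wkb} shows that the constant is at most $-c<-2\eps$, a contradiction.

(ii) Fix $\lam\in\R$. Let $W_L(z)=L^{-1}\log|u_+(a)|$, computed with $k=L$ and $Q=zp+\lam w$, and let
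\[
\Psi(z)=\int_I|\Im\sqrt{zp+\lam w}|\,dx .
\]
Since $p>0$, \eqref{eq:flux} shows that $u_+(a)\ne0$ for non-real $z$. By Lemma~\ref{lem:poisson}, $W_L$ and $\Psi$ are the Poisson integrals of their values on $\R$. At $z=\ir$, Lemma~\ref{lem:lower} bounds $|u_+(a)v_+(a)|$ from below, and Lemma~\ref{lem:upper} bounds each factor from above. Hence $W_L(\ir)\to\Psi(\ir)$. Together with the upper bounds of Lemma~\ref{lem:upper} on $\R$, this shows that $W_L\to\Psi$ in $L^1(\R,dz/(1+z^2))$.

For $z>0$ we have
\[
W_L(z)-\Psi(z)=\sqrt z\,\big(V_{L\sqrt z}-\Phi\big)(\lam/z)+O(1/L).
\]
By bounded convergence in $\lam$ and a change of variables,
\[
\frac1L\int_L^{2L}\!\!\int_{-R}^R\min(1,|V_k-\Phi|)\,d\lam\,dk\to0\qquad\text{for every }R.
\]
So there is a set $E$ of density one along which $V_k\to\Phi$ locally in measure on $\R$. By compactness and Hartogs' lemma, every sequence $k\to\infty$ in $E$ has a subsequential limit $V$ with $V\ge\Phi$ on $\R$. Since $V\le\Phi$, Lemma~\ref{lem:mass} applies.

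(iii) Here $\Phi_+=0$ on $(0,\infty)$. Lemma~\ref{lem:real} shows that subsequential limits exist and equal $\Phi$ on $(0,\infty)$. The negative half-line is treated by reflection, and the origin by upper semicontinuity. Apply Lemma~\ref{lem:mass} with $E=(0,\infty)$.
\end{proof}

\section{The case of non-analytic coefficients}\label{sec:conv}

The central result of the paper is the following converse of Lemma~\ref{lem:wkb}.

\begin{theorem}\label{th:conv}
Assume {\rm(T)}. Suppose that $\sup_K|\beta_k|\le\er^{-ck}$ for some $c>0$ and all large $k$. Then $p$ and $w$ agree a.e.\ near $0$ with real-analytic functions.
\end{theorem}

We use two published results. The first is the FBI criterion; see \cite{Sj1} and \cite[Chapter V]{BCH}. A tempered distribution $f$ on $\R$ is real-analytic near $0$ if, for both signs and uniformly for $t$ near $0$,
\begin{equation}\label{eq:fbi}
\int f(s)\,\er^{\pm\ir\tau(s-t)-\tau(s-t)^2/4}\,ds=O(\er^{-c\tau}),\qquad\tau\to+\infty .
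\end{equation}

The second is the local uniqueness theorem of Langer and Woracek \cite{LW}, specialised to diagonal Hamiltonians. Let $\rho_1,\rho_2$ be measurable on $(0,\infty)$, and bounded above and below by positive constants. Let $u_j$ be the decaying solution of $u''=\tau^2\rho_ju$, and put $n_j=-u_j'(0)/(\tau u_j(0))$. If $n_1-n_2=O(\er^{-c\tau})$ as $\tau\to+\infty$, then $\rho_1=\rho_2$ a.e.\ on some interval $(0,\delta')$.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
\emph{Step 1: localisation.}
Choose $\delta$ so that $p\ge p_0$ on $(-\delta,\delta)$. In this proof we redefine $y_\pm$ by $y_\pm(\pm\delta)=(1,\ir)$. By Lemma~\ref{lem:beta}(b) the hypothesis remains true, with a smaller $c$. We also fix $\nu>0$ and put
\[
r_\pm(k,\lam)=\frac{v_\pm(0)-\ir\nu u_\pm(0)}{v_\pm(0)+\ir\nu u_\pm(0)},\qquad\beta_k=r_+-r_- .
\]
This changes $r_\pm$ by a fixed automorphism of the unit disc, which again preserves the hypothesis.

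We now allow $k$ to be complex. Put $A=4\|w\|_\infty/p_0$, and choose $0<\lam_0\le1/4$ with $\eta:=A\lam_0\le1/4$. For $|\lam|<\lam_0$ we have $\Re Q\ge p_0/2$ on $(-\delta,\delta)$. Also
\[
\Im(kQ)=\Im k\,\Re Q+w\,\Re k\,\Im\lam .
\]
Let $\tau>0$. By \eqref{eq:flux} and (T), the flux of $y_\pm$ at $0$ is at least $1$ provided that
\begin{equation}\label{eq:region}
|\lam|<\lam_0,\qquad0<\Re k\le2\tau,\qquad\pm\Im k\ge A\tau\max(-\Im\lam,0).
\end{equation}
So $r_\pm$ is analytic in $(k,\lam)$, and $|r_\pm|<1$, on this set.

\emph{Step 2: passage to real $\lam$.}
For large real $k$, the subharmonic function $\log|\beta_k/2|$ is non-positive on $\C_+$ and at most $-ck$ on $K$. Comparison with a multiple of $G(\lam,\ir)$ gives
\begin{equation}\label{eq:hopf}
|\beta_k(\lam)|\le2\er^{-c_1k\Im\lam},\qquad|\lam|<\lam_0,\quad\Im\lam\ge0 .
\end{equation}
For large $\tau$ and real $|t|\le1/4$, put $g(k)=\exp(-(k-\tau)^2/\tau-\ir kt)$. Let $\Gamma_\pm(s)$ be the segment $[\tau/2,3\tau/2]\pm\ir s\tau$, and define
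\[
B(\lam)=\int_{\Gamma_+(\eta)}r_+\,g\,dk-\int_{\Gamma_-(\eta)}r_-\,g\,dk .
\]
By \eqref{eq:region}, $B$ is analytic in the whole disc $|\lam|<\lam_0$. For each $\lam$ we may move the contours to $\Gamma_\pm(s)$, where $s=A\max(-\Im\lam,0)$. On the vertical sides $|g|\le\er^{-\tau/8}$, and on $\Gamma_\pm(s)$ we have $|g|\le\er^{\tau(s^2+|t|)}$. When $\Im\lam\ge0$ the two contours coincide and \eqref{eq:hopf} applies. Hence, for some $c_2>0$,
\[
\log|B(\lam)|\le\log(C\tau)+
\begin{cases}
-c_2\tau\Im\lam,&\Im\lam\ge0,\\
\tau\big(A^2(\Im\lam)^2+|t|\big),&\Im\lam<0 .
\end{cases}
\]
The gain above the axis is linear, while the loss below it is quadratic. Let $\lam$ be real with $|\lam|<\lam_0/2$. The sub-mean inequality on a circle of radius $\rho<\lam_0/2$ about $\lam$ gives
\[
\log|B(\lam)|\le\log(C\tau)+\tau\big(-c_2\rho/\pi+A^2\rho^2+|t|\big).
\]
The bracket is negative if we choose first $\rho$ and then $|t|$ small. Since $|\beta_k(\lam)|\le2$ for all real $k$, we conclude that
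\begin{equation}\label{eq:gauss}
\int_\R\beta_k(\lam)\,g(k)\,dk=O(\er^{-c_3\tau})
\end{equation}
for some $c_3>0$, uniformly for $t$ near $0$.

\emph{Step 3: analyticity of the response.}
Fix such a real $\lam$, so that $Q$ is real and positive on $(-\delta,\delta)$. By \eqref{eq:flux}, $r_\pm$ is analytic and bounded by $1$ on the closed half-plane $\pm\Im k\ge0$. Moreover $r_\pm(-\bar k)=\overline{r_\pm(k)}$. Therefore
\[
r_\pm(k)=\int f_\pm(s)\er^{\ir ks}\,ds,
\]
where $f_\pm$ is a real tempered distribution supported in $\pm s\ge0$. The left side of \eqref{eq:gauss} equals $\sqrt{\pi\tau}$ times the integral in \eqref{eq:fbi}, with $f=f_+-f_-$ and the upper sign. The lower sign follows by conjugation. So $f$ agrees near $0$ with a real-analytic function $R_0$.

For small $T>0$, the distributions $f_+-1_{(0,T)}R_0$ and $f_-+1_{(-T,0)}R_0$ coincide on $(-T,T)$. Their common restriction is therefore supported at $0$. Consequently there are a polynomial $P$ and $c_4>0$ such that
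\begin{equation}\label{eq:resp}
r_\pm(k)=P(k)+\int_0^{\pm T}R_0(s)\er^{\ir ks}\,ds+O(\er^{-c_4\tau}),\qquad k=\pm\ir\tau,\quad\tau\to+\infty .
\end{equation}
Since $r_\pm$ is bounded, $P$ is constant.

Extend $Q$ by $1$ outside $(-\delta,\delta)$. For $k=\pm\ir\tau$, the function $u_\pm$ is the solution of $u''=\tau^2Qu$ that decays at $\pm\infty$, and
\[
v_\pm(0)/u_\pm(0)=\ir n_\pm,\qquad n_\pm=\mp u_\pm'(0)/(\tau u_\pm(0)).
\]
Comparison in the Riccati equation shows that $n_\pm$ lies between $\inf\sqrt Q$ and $\sup\sqrt Q$. By \eqref{eq:resp}, $n_+$ and $n_-$ have a common positive limit. The argument so far is valid for every $\nu$, and we now take $\nu$ equal to this limit. Then $P=0$.

\emph{Step 4: reconstruction.}
We construct an analytic coefficient with the same response. Write
\[
(R*R)(z,s)=\int_0^sR(z,s')R(z,s-s')\,ds',
\]
and consider the equation
\[
R(z,s)=R_0(z+s)+\int_0^zR(\zeta,0)\,(R*R)(\zeta,s+z-\zeta)\,d\zeta .
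\]
For small $\eps$, the right side is a contraction on a ball of bounded analytic functions on $\{(z,s)\in\C^2:|z|+|s|<\eps\}$. The solution is real at real points. With $\alpha(z)=R(z,0)$, it satisfies
\begin{equation}\label{eq:A}
\partial_zR=\partial_sR+\alpha\,R*R,\qquad R(0,s)=R_0(s).
\end{equation}
Decrease $T$ so that $2T<\eps$. For real $|z|\le T$ define
\[
\kappa(z)=\nu\exp\Big(2\int_0^z\alpha\Big),\qquad x=\int_0^z\frac{d\zeta}{2\kappa(\zeta)},\qquad\tilde Q(x)=\kappa(z)^2 .
\]
Then $\tilde Q$ is positive and analytic near $x=0$. We extend it by $1$ to the rest of $\R$.

Let $k=\ir\tau$, and let $(u,v)$ be the solution of \eqref{eq:sys} with coefficient $\tilde Q$ that decays at $+\infty$. The function $\tilde r=(v-\ir\kappa u)/(v+\ir\kappa u)$ has modulus less than $1$, and a direct calculation gives
\begin{equation}\label{eq:ric}
\partial_z\tilde r=-\ir k\tilde r-\alpha(1-\tilde r^2),\qquad0\le z\le T .
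\end{equation}
Put $\hat r(z)=\int_0^TR(z,s)\er^{\ir ks}\,ds$. Then
\[
\hat r^2=\int_0^T(R*R)\,\er^{\ir ks}\,ds+O(\er^{-T\tau}).
\]
By \eqref{eq:A} and an integration by parts, $\hat r$ satisfies \eqref{eq:ric} with an error $O(\er^{-T\tau})$. The difference $d=\tilde r-\hat r$ therefore obeys
\[
\partial_zd=(\tau+O(1))\,d+O(\er^{-T\tau}),\qquad d(T)=O(1).
\]
Hence $d(0)=O(\er^{-T\tau})$.

By \eqref{eq:resp}, $r_+(\ir\tau)-\tilde r(0)$ is exponentially small. Since $\kappa(0)=\nu$, the functions $n_+$ belonging to $Q$ and to $\tilde Q$ are exponentially close. The local uniqueness theorem gives $Q=\tilde Q$ a.e.\ on an interval to the right of $0$.

The same calculation with $k=-\ir\tau$, with $-T$ in place of $T$, and with the same function $R$, gives $Q=\tilde Q$ a.e.\ on an interval to the left of $0$. Thus $p+\lam w$ agrees a.e.\ near $0$ with an analytic function for every small real $\lam$. Taking two values of $\lam$ completes the proof.
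\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:analytic} shows that (a) implies (b) and (c), and also (d) if $p>0$. We show that each of (b), (c), (d) implies the hypothesis of Theorem~\ref{th:conv}.

\emph{Statement} (b). If that hypothesis fails, then $U_k=k^{-1}\log|\beta_k|$ satisfies $\sup_KU_k\to0$ along some sequence. A subsequence converges in $L^1_{\rm loc}(\C_+)$ to a subharmonic function $U\le0$, and $\max_KU=0$ by Hartogs' lemma. The maximum principle gives $U\equiv0$. By Lemma~\ref{lem:beta}(a) and symmetry, $V_k\to\Phi$ in $L^1_{\rm loc}(\C\setminus\R)$. By compactness the convergence holds in $L^1_{\rm loc}(\C)$. Taking Laplacians gives Weyl's law along this subsequence, contrary to (b).

\emph{Statement} (c). For $x<x'$ the kernel of $\cA_h(\lam)^{-1}$ has modulus $k|u_-(x)u_+(x')/\Delta_k|$. Lemmas~\ref{lem:upper} and \ref{lem:beta}(a) give $\|\cA_h(\lam)^{-1}\|\le\er^{o(k)}/|\beta_k(\lam)|$ on $K$. So (c) makes $\beta_k$ exponentially small.

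\emph{Statement} (d). For $k\in E$, the function $\beta_k$ has at least $\eps k/2$ zeros in $\Omega_\eps\cap\C_+$. Dividing by their Blaschke product and using Lemma~\ref{lem:beta}(a), we find $c>0$ such that $V_k\le\Phi-c$ on $K$ for large $k\in E$. It remains to remove the restriction to $E$.

For any large $k$ and $\lam\in K$, consider the subharmonic function
\[
W(\zeta)=k^{-1}\log|\Delta_{k\zeta}(\lam)|-\Phi(\lam),\qquad|\zeta-1|\le\rho,
\]
where $\rho\le1/2$ is fixed. Lemma~\ref{lem:upper}, applied to $\zeta^2Q$, gives $W\le C\rho+o(1)$. At real points with $k\zeta\in E$ we have $W\le C\rho-c/2$. These points fill the real diameter, apart from a set of measure $o(1)$. Apply the two-constants theorem in each half-disc, and then the sub-mean inequality at the centre. This gives
\[
V_k(\lam)-\Phi(\lam)=W(1)\le C\rho-\theta c+o(1),
\]
where $\theta>0$ is an absolute constant. Choose $\rho$ small and use Lemma~\ref{lem:beta}(a).
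\end{proof}

\section{The case of piecewise smooth coefficients}

Suppose that the coefficients are smooth on each side of $0$, which is the continuous form of the slowly varying situation proposed in \cite{DL}. If their Taylor series do not match, no passage to a sequence is needed.

\begin{theorem}\label{th:pw}
Assume {\rm(T)}. Let $p,w$ be $C^\infty$ on $[-\delta,0]$ and on $[0,\delta]$, and suppose that some derivative of $p$ or $w$, of order $j\ge0$, jumps at $0$. Then Weyl's law holds as $h\to0$. Moreover each compact subset of $\C\setminus\R$ is free of eigenvalues for small $h$.
\end{theorem}

\begin{proof}
Take $j$ minimal, and decrease $\delta$ so that $p\ge p_0$ on $(-\delta,\delta)$. Let $\lam\in\C_+$. The quotient $m=v/u$ satisfies $m'=-k(Q+m^2)$. This equation has a formal solution $\sum_lm_lk^{-l}$ with $m_0=\ir\sqrt Q$ and $\Re\sqrt Q>0$. For $l\ge1$, induction shows that $m_l$ equals $(-2m_0)^{-l-1}Q^{(l)}$ plus terms involving only lower derivatives of $Q$.

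On each side of $0$, $\Im\sqrt Q$ has a fixed sign. The classical WKB construction \cite[Chapter 10]{Ol} therefore gives an exact solution on each side for which this expansion is valid to order $j$, locally uniformly in $\lam$. These solutions have positive flux for large $k$. By Lemma~\ref{lem:beta}(b) they determine $r_\pm$ up to exponentially small errors.

The jump of $p^{(j)}+\lam w^{(j)}$ at $0$ is non-zero for non-real $\lam$. Hence $k^j\beta_k$ converges locally uniformly on $\C_+$ to a function without zeros. This proves the second statement. The first follows from Lemma~\ref{lem:beta}(a), as in the proof of Theorem~\ref{th:main}.
\end{proof}

\begin{example}\label{ex}
Let $I=(-1,1)$, $p=1$ and $w=x$. Then $S$ is even, and
\[
S(\lam)=\frac2{3\lam}\Big((1+\lam)^{3/2}-\max(1-\lam,0)^{3/2}\Big),\qquad\lam>0 .
\]
This is not constant on any interval. By Theorem~\ref{th:analytic}(iii), for some $\eps>0$ and all small $h$ at least $\eps/h$ eigenvalues lie in $\Omega_\eps$. If we add $\max(x,0)^{100}$ to $w$, then by Theorem~\ref{th:pw} the set $\Omega_\eps$ contains no eigenvalue at all for small $h$.
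\end{example}

\section{A pencil with both types of behaviour}

Our final result shows that non-analyticity does not imply Weyl's law along every sequence, even for smooth coefficients.

\begin{theorem}\label{th:osc}
There are $C^\infty$ coefficients satisfying {\rm(T)}, and $\eps>0$, such that Weyl's law holds along one sequence $h\to0$, while along another at least $\eps/h$ eigenvalues lie in $\Omega_\eps$.
\end{theorem}

\begin{proof}
Let $X$ be the complete metric space of non-negative functions in $C^\infty[-1,1]$. For $q\in X$ let $f\ge1$ solve $f''=qf$ with $f(0)=1$ and $f'(0)=0$. Put
\[
x=\int_0^sf^{-2},\qquad p(x)=f(s)^4,\qquad w(x)=s\,f(s)^4\qquad(-1<s<1).
\]
The substitution $U(s)=f(s)u(x)$ turns $\cA_h(\lam)u=0$ into
\[
U''+k^2(1+\lam s)U=qU .
\]
The functions $\Phi$ and $S$ are those of Example~\ref{ex} for every $q$, and $w/p=s$ is increasing. If $p$ is analytic at $0$, then so is $q$.

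Let $q$ be a polynomial. In the proof of Lemma~\ref{lem:wkb}, the variable $z=\int_0^s\sqrt{1+\lam s'}\,ds'$ does not depend on $q$. The polynomial merely adds the bounded analytic term $q/(1+\lam s)$ to $q_0$. So the lemma holds with a constant $c$ that is independent of $q$. It follows that the open sets
\[
X_n=\Big\{q\in X:\ \max_K(V_k-\Phi)<-c/2\ \text{ for some }k>n\Big\}
\]
contain all the polynomials in $X$, and are therefore dense.

The functions in $X$ that are analytic at $0$ lie in the union, over $M\in\mathbb N$, of the closed nowhere dense sets $\{q:|q^{(j)}(0)|\le M^{j+1}j!\text{ for all }j\}$. By Baire's theorem some $q\in\bigcap_nX_n$ is not analytic at $0$. For this $q$, Theorem~\ref{th:main} provides the first sequence.

Along another sequence we have $V_k\le\Phi-c/2$ on $K$. As in the proof of Theorem~\ref{th:analytic}(iii), Lemma~\ref{lem:real} shows that subsequential limits exist and equal $\Phi$ on $\R$. Lemma~\ref{lem:mass} now gives the required eigenvalues.
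\end{proof}

\end{document}
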